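# A short proof of the lattice bounds for rational SFT capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaidez and Wormleighton bounded Siegel's rational SFT capacities of convex toric domains above and below by lengths of closed lattice paths. We give short proofs of both bounds. For the upper bound, a path with steps $v_i$ defines a rational curve $z\mapsto\prod_i(z-a_i)^{v_i}$ in a toric surface. This curve is already an immersed sphere of the required area, so no smoothing or gluing is needed. The argument also removes the hypothesis of strong convexity. For the lower bound, the index estimate follows from the fact that the linearized Reeb flow is a shear.

## 1. Introduction

### 1.1 The bounds

Let $n\ge2$, and define $\mu:\mathbb C^n\to\mathbb R^n_{\ge0}$ by $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. A compact convex set $\Omega\subset\mathbb R^n_{\ge0}$ containing a neighbourhood of $0$ in the orthant is called *weakly convex*. It is *strongly convex* if, in addition, $\{x:(|x_1|,\dots,|x_n|)\in\Omega\}$ is convex. Put $X_\Omega=\mu^{-1}(\Omega)$.

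A *tangency constraint* $P$ asks a curve to pass through finitely many points, with prescribed numbers of branches and prescribed contact orders with local divisors. A branch of contact order $d\ge1$ contributes $2n-4+2d$ to $\operatorname{codim}P$. The constraint is *lax* if it prescribes one branch at each point. Siegel [Si] associates to each $P$ a symplectic capacity $\mathfrak r_P$.

A *loop with $m$ steps* is a sequence $\mathbf v=(v_1,\dots,v_m)$ in $\mathbb Z^n\setminus\{0\}$ with sum zero. Its *length* with respect to a convex body $\Omega$ is
$$
\ell_\Omega(\mathbf v)=\sum_i h_\Omega(v_i),\qquad h_\Omega(v)=\max_{x\in\Omega}\langle x,v\rangle .
$$
As a function of $\Omega$, the length is monotone, homogeneous and translation invariant.

Call a loop in $\mathbb Z^2$ *admissible* if its steps span $\mathbb R^2$, or if it equals $(v,-v)$ with $v$ primitive. For $k\ge1$ we take three infima of $\ell_\Omega$ over loops with at least $k+1$ steps:

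* $\mathfrak l_k(\Omega)$ is the infimum over all such loops.
* For $n=2$, $\mathfrak u_k(\Omega)$ excludes the loops contained in a coordinate axis, other than $(\pm e_j,\mp e_j)$.
* For $n=2$, $\mathfrak s_k(\Omega)$ allows only admissible loops.

The first two are the quantities of [CW].

A *rational polygon* $\Delta$ is a compact convex polygon whose edges have rational directions. We write $Y_\Delta$ for the possibly singular symplectic toric surface with moment polygon $\Delta$.

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be weakly convex, and let $P$ be any tangency constraint with $\operatorname{codim}P\ge(2n-2)k$. Then*
$$\mathfrak l_k(\Omega)\le\mathfrak r_P(X_\Omega).$$

**Theorem B.** *Let $n=2$, and let $P$ be lax of codimension $2k$.*

*(a) If a star-shaped domain $X$ embeds symplectically into the smooth part of $Y_\Delta$, for any rational polygon $\Delta$, then $\mathfrak r_P(X)\le\mathfrak s_k(\Delta)$.*

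*(b) If $\Omega$ is weakly convex, then $\mathfrak r_P(X_\Omega)\le\mathfrak s_k(\Omega)$.*

*(c) If $\Omega$ is strongly convex, then $\mathfrak s_k(\Omega)=\mathfrak u_k(\Omega)$.*

In particular, for strongly convex $\Omega\subset\mathbb R^2$ and lax $P$ of codimension $2k$,
$$
\mathfrak l_k(\Omega)\le\mathfrak r_P(X_\Omega)\le\mathfrak u_k(\Omega).
$$

### 1.2 Previous work

Theorem A and the strongly convex case of the upper bounds are due to Chaidez and Wormleighton [CW, Theorems 1–3].

Their upper bound is developed in [CW, §§3, 4, 6]. They translate the lattice problem into one about the movable cone of a toric surface. Strong convexity lets them decompose a movable class into closures of one-parameter subgroups. They separate the cusps of these curves and replace the cusps by immersed discs, built from regular homotopies of transverse torus knots. They then join the resulting spheres by symplectic surgery. Excess index is removed using the $U$-maps of rational SFT.

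Their lower bound [CW, §5] counts the punctures of a curve in $T^*T^n$, following Cieliebak and Mohnke [CM]. The index estimate uses Viterbo's index formula, the Morse index theorem for closed geodesics, a deformation to the flat metric, and a Morse–Bott perturbation.

Later, McDuff and Siegel [MS2] computed exactly the related one-point capacities $\tilde{\mathfrak g}_k$ of strongly convex toric domains in dimension four. Their upper bound uses ECH cobordism maps and iterated obstruction bundle gluing. Michala [Mi] refined their formula, constructing the curves by neck stretching from ellipsoids.

### 1.3 What is new

The contribution of this paper is the proofs.

* The construction of curves is reduced to one formula and a dimension count (Lemma 1).
* Excess index is removed by blowing up points (Lemma 2).
* The lower bound keeps the puncture count of [CW, CM], but its index estimate becomes a paragraph of linear algebra.

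As a by-product, the upper bound extends to all weakly convex domains and all toric surfaces. The same argument also gives the upper bound in the McDuff–Siegel formula (§5).

The individual devices are classical. The parametrization in Lemma 1, and the fact that it is generically an immersion, are well known in algebraic geometry; see for example [La, Sh, IL]. Trading point constraints for blow-ups is standard in Gromov–Witten theory [GP]. Conjugating a unipotent map close to the identity is familiar from work on the Conley conjecture [Gi].

We use no result proved in [CW]. We do not revisit the corollary of [CW] on products $Y_\Delta\times Z$.

## 2. Background

We use the definition of $\mathfrak r_P$ and three general facts. None of them concerns toric geometry, and all three are also quoted without proof in [CW, §§2.3–2.4], whose numbering of the sources we follow. As in [Si] and [CW], the foundations of rational SFT needed to define $\mathfrak r_P$ are taken as given.

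**The definition** [Si, §6.1]. Let $W^{2n}$ be a Liouville domain with nondegenerate boundary. A chain in its rational SFT complex is a linear combination of words in closed Reeb orbits. The action of a chain is the largest total period of a word occurring in it. The number $\mathfrak r_P(W)$ is the least action of a cycle on which the count of genus zero curves satisfying $P$ is nonzero.

Suppose $\mathfrak r_P(W)<\infty$. By linearity, some word $\gamma_1,\dots,\gamma_m$ of total period at most $\mathfrak r_P(W)$ has nonzero count. A corresponding moduli space of buildings is therefore nonempty and has expected dimension zero. Keep only the topology of one such building. This gives a map $S\to W$ of a compact, possibly disconnected, genus zero surface with boundary $\gamma_1,\dots,\gamma_m$. The surface has no closed components, because $W$ is exact. The vanishing of the expected dimension reads
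$$
\operatorname{codim}P=(n-3)\chi(S)+\sum_{i=1}^m\operatorname{CZ}_\tau(\gamma_i)+2c_1^\tau(S),\tag{1}
$$
where $\tau$ is any trivialization of the contact structure along the orbits.

As usual, $\mathfrak r_P$ is extended by continuity to degenerate and nonsmooth boundaries. Thus $\mathfrak r_P(X_\Omega)$ is the supremum of $\mathfrak r_P(X)$ over the smooth compact star-shaped domains $X\subset\operatorname{int}X_\Omega$, which exhaust this interior.

Write $\operatorname{GW}_P(Y,A)$ for the count of rational curves in class $A$ satisfying $P$, defined in [MS1]. It does not depend on the choice of points and local divisors.

**(F1) Monotonicity** [Si, §6.2.1]. If a Liouville domain $W$ embeds symplectically, not necessarily exactly, into a Liouville domain $W'$ of the same dimension, then $\mathfrak r_P(W)\le\mathfrak r_P(W')$.

**(F2) Closed curves** [Si, §6.2.3]. If a four-dimensional star-shaped domain $X$ embeds symplectically into a closed symplectic four-manifold $(Y,\omega)$, and $\operatorname{GW}_P(Y,A)\ne0$, then $\mathfrak r_P(X)\le\omega(A)$.

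**(F3) Positivity** [MS1, Corollary 2.3.9]. Let $Y$ be a closed symplectic four-manifold, and let $A\in H_2(Y)$ satisfy $2c_1(A)-2=\operatorname{codim}P$. Suppose $A$ is represented by a symplectically immersed sphere that satisfies $P$ and whose self-intersections are positive transverse double points. Then $\operatorname{GW}_P(Y,A)>0$.

## 3. The upper bound

### 3.1 A sphere for each loop

Let $\Delta$ be a *Delzant* polygon, meaning that the primitive outward normals of any two adjacent edges form a basis of $\mathbb Z^2$. Then $Y_\Delta$ is a smooth Kähler surface. It is the union of $(\mathbb C^*)^2$ and one curve $D_\nu$ for each primitive outward normal $\nu$.

We choose the torus coordinates so that the fan is the outward normal fan, and write $s^{(a,b)}=(s^a,s^b)$. We need two textbook facts [Fu, Gu].

* **(T1)** Complete a normal $\nu$ to a basis $(\nu,\nu')$ of $\mathbb Z^2$. Then $(s,t)\mapsto s^\nu t^{\nu'}$ extends to a holomorphic chart $\mathbb C\times\mathbb C^*\to Y_\Delta$. The chart meets $D_\nu$ in $\{s=0\}$ and misses the other boundary curves.
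* **(T2)** The classes $c_1$ and $[\omega]$ are Poincaré dual to $\sum_\nu D_\nu$ and $\sum_\nu h_\Delta(\nu)D_\nu$, respectively.

**Lemma 1.** *Let $\Delta$ be Delzant, and let $\mathbf v$ be an admissible loop with at least $k+1$ steps. Then there is a holomorphic immersion $u:\mathbb{CP}^1\to Y_\Delta$ with $c_1(u)\ge k+1$ and $\omega(u)=\ell_\Delta(\mathbf v)$.*

*Proof.* Each step can be written as $b\nu+b'\nu'$, where $\nu,\nu'$ are the normals of two adjacent edges and $b,b'\in\mathbb Z_{\ge0}$. Replace it by $b$ copies of $\nu$ and $b'$ copies of $\nu'$. This preserves the length, since $h_\Delta$ is linear on the cone spanned by $\nu$ and $\nu'$. It does not decrease the number of steps. It also preserves admissibility: a spanning loop still spans, and a primitive pair $(v,-v)$ is either unchanged or becomes spanning. So we may assume that all steps $v_1,\dots,v_m$ are primitive edge normals.

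Choose distinct points $a_1,\dots,a_{m-1}\in\mathbb C$, put $a_m=\infty$, and define
$$
u(z)=\prod_{i<m}(z-a_i)^{v_i}\in(\mathbb C^*)^2 .
$$
Near $a_i$ use the coordinate $s=z-a_i$, or $s=1/z$ if $i=m$. Then $u=s^{v_i}g(s)$, with $g$ holomorphic and $(\mathbb C^*)^2$-valued near $s=0$. For $i=m$ this uses $\sum v_i=0$. In the chart (T1) for $v_i$ we therefore have
$$u=(s\,g_1(s),\,g_2(s)),\qquad g_1(0)\,g_2(0)\ne0.$$
So $u$ extends holomorphically over $a_i$. There it is immersed, meets $D_{v_i}$ transversally, and meets no other boundary curve. By (T2),
$$
c_1(u)=m\ge k+1,\qquad \omega(u)=\sum_i h_\Delta(v_i).
$$

At any other point $z$, the map $u$ is an immersion unless its logarithmic derivative
$$
\sum_{i<m}\frac{v_i}{z-a_i}
$$
vanishes. For $m=2$ this never happens. For $m\ge3$ the vectors $v_1,\dots,v_{m-1}$ span the plane, so
$$
R=\Big\{t\in(\mathbb C^*)^{m-1}:\sum_{i<m}t_iv_i=0\Big\}
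$$
is empty or a complex manifold of dimension $m-3$. If $u$ has a critical point, then $(a_1,\dots,a_{m-1})$ lies in the image of
$$
\mathbb C\times R\to\mathbb C^{m-1},\qquad (z,t)\mapsto(z-1/t_i)_{i<m}.
$$
The source has complex dimension $m-2$, so the image has measure zero. Choose the $a_i$ to avoid it. ∎

### 3.2 A bound for each sphere

**Lemma 2.** *Let $(Y,\omega)$ be a closed Kähler surface, and let $X\subset Y$ be a symplectically embedded star-shaped domain. Let $u:\mathbb{CP}^1\to Y$ be a holomorphic immersion with $c_1(u)\ge k+1$. Then $\mathfrak r_P(X)\le\omega(u)$ for every lax $P$ of codimension $2k$.*

*Proof.* A multiply covered sphere has critical points, so $u$ is injective outside a finite set. Its image is not contained in the compact set $X$, because $\omega|_X$ is exact.

Blow up $c_1(u)-k-1$ distinct smooth points of the image lying outside $X$. The blow-up has a Kähler form that agrees with $\omega$ outside small neighbourhoods of the exceptional curves [GH, Ch. 1, §4], so it still contains $X$. The lift of $u$ is a holomorphic immersion. Each blow-up lowers its Chern number by one, and lowers its area by the area of the exceptional curve. We may therefore assume $c_1(u)=k+1$.

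In a small holomorphic coordinate ball around a multiple point of $u$, the branches are embedded discs meeting only at the centre. Translate them by small generic vectors, cutting off the translations near the boundary of the ball. Doing this at each multiple point gives a symplectically immersed sphere in the class $[u]$ with only transverse double points. These lie near the centres, where the branches are still holomorphic, so they are positive.

Let $d_1,\dots,d_r$ be the contact orders of $P$. Choose $r$ distinct points near which the sphere is embedded and holomorphic. At the $i$-th point, take centred holomorphic coordinates in which the sphere is $\{y=0\}$, and take $\{y=x^{d_i}\}$ as the local divisor. The sphere now satisfies $P$. By (F3), $\operatorname{GW}_P(Y,[u])>0$, and (F2) gives the claim. ∎

### 3.3 Proof of Theorem B

**(a)** If $\Delta$ is Delzant, combine Lemmas 1 and 2.

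Otherwise, the singular points of $Y_\Delta$ are the points over the non-Delzant vertices, and the compact set $X$ avoids them. Subdivide the normal cones at these vertices into unimodular cones [Fu, §2.6]. Truncating the vertices slightly, by lines with the new normals, gives a Delzant polygon $\Delta'\subset\Delta$. The corresponding symplectic cuts [Le] change $Y_\Delta$ only near its singular points. So $X$ embeds into $Y_{\Delta'}$, and
$$\mathfrak r_P(X)\le\mathfrak s_k(\Delta')\le\mathfrak s_k(\Delta).$$

**(b)** Given an admissible loop $\mathbf v$ with $m\ge k+1$ steps, put
$$
\Delta=\{x\in\mathbb R^2_{\ge0}:\langle x,v\rangle\le h_\Omega(v)\text{ for }v=e_1,e_2,v_1,\dots,v_m\}.
$$
This is a rational polygon containing $\Omega$, and $\ell_\Delta(\mathbf v)=\ell_\Omega(\mathbf v)$. The surface $Y_\Delta$ is obtained from $\mathbb C^2$ by symplectic cuts along the edges of $\Delta$ not lying on the axes. Its smooth part therefore contains $\operatorname{int}X_\Omega$. By (a), every star-shaped $X\subset\operatorname{int}X_\Omega$ satisfies $\mathfrak r_P(X)\le\ell_\Omega(\mathbf v)$. Take the supremum over $X$ and the infimum over $\mathbf v$.

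**(c)** Every admissible loop is allowed in the definition of $\mathfrak u_k$, so $\mathfrak u_k\le\mathfrak s_k$.

Conversely, an allowed loop that is not admissible lies on a line other than the axes. It therefore has a step $(-a,b)$ with $a>0$ and $b\ne0$. Replacing this step by $(-a,0)$ and $(0,b)$ gives a spanning loop with one more step. We have $h_\Omega(-a,0)=0$. By strong convexity, $(x,y)\in\Omega$ implies $(0,y)\in\Omega$, so $h_\Omega(0,b)\le h_\Omega(-a,b)$. Hence the length has not increased, and $\mathfrak s_k\le\mathfrak u_k$. ∎

## 4. The lower bound

We now prove Theorem A. Put $L=\mathfrak r_P(X_\Omega)$, which we may assume is finite. Let $K$ be a convex body with smooth boundary, contained in the interior of $\Omega$ in $\mathbb R^n$. For any $\varepsilon\in(0,1)$ we can choose $K$ to contain a translate of $(1-\varepsilon)\Omega$. So it suffices to prove $\mathfrak l_k(K)\le L$.

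**Step 1: a loop of length at most $L$.** Let $T^n=\mathbb R^n/\mathbb Z^n$. Action–angle coordinates $(q,p)$ embed a neighbourhood of $W=T^n\times K$ symplectically into $\operatorname{int}X_\Omega$. Translate $p$ so that $0\in\operatorname{int}K$. Then $\alpha=p\cdot dq$ is a contact form on $\partial W$, with Reeb flow
$$
(q,p)\mapsto(q+tN(p),\,p).\tag{2}
$$
Here $N(p)$ is the outward normal to $K$ with $\langle p,N(p)\rangle=1$. A closed orbit of period $T$ has homology class $v=TN(p)\in\mathbb Z^n\setminus\{0\}$, and $T=\langle p,v\rangle=h_K(v)$.

Choose functions $f_j\to1$ in $C^\infty(\partial W)$ such that $f_j\alpha$ is nondegenerate. The radial graph of $f_j$ bounds a Liouville domain $W_j$, which lies in $\operatorname{int}X_\Omega$ for large $j$. By (F1), $\mathfrak r_P(W_j)\le L$. Section 2 then gives orbits $\gamma^j_1,\dots,\gamma^j_{m_j}$ of $f_j\alpha$, of total period at most $L$, bounding a surface $S_j$ that satisfies (1).

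The Reeb fields converge to a nowhere vanishing field, so the periods have a positive lower bound independent of $j$. After passing to a subsequence, $m_j=m$ is constant and, by Arzelà–Ascoli, each $\gamma_i^j$ converges to a closed orbit $\gamma_i$ of $\alpha$. The classes $v_i=[\gamma_i]$ are nonzero. They sum to zero, because $[\gamma_i^j]=v_i$ for large $j$ and the $\gamma_i^j$ bound $S_j$. So $\mathbf v=(v_1,\dots,v_m)$ is a loop with $\ell_K(\mathbf v)\le L$. It remains to show that $m\ge k+1$.

**Step 2: the index estimate.** The contact hyperplane at $(q,p)$ has the Lagrangian splitting $p^\perp\oplus T_p\partial K$, with the first summand in the $q$-directions and the second in the $p$-directions. Near $\gamma_i$, choose a symplectic frame $\tau$ that is adapted to this splitting and independent of $q$. By (2), the linearized flow along $\gamma_i$ is a path of shears
$$
t\mapsto\begin{pmatrix}I&tB\\0&I\end{pmatrix}\in\operatorname{Sp}(2n-2).
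$$
Multiplying the first half of the frame by a constant $\lambda$, and the second half by $\lambda^{-1}$, replaces $B$ by $\lambda^{-2}B$. So we may assume that the whole path lies in $\mathcal U$, the exponential image of a small open ball about $0$ in the Lie algebra. For large $j$, the linearized flow along $\gamma_i^j$ also lies in $\mathcal U$. Here we use the frame $f_j^{-1/2}\tau$, which is symplectic for $d(f_j\alpha)$ and which we still call $\tau$.

A nondegenerate path in $\mathcal U$ starting at $I$ is homotopic, with fixed endpoints, to $t\mapsto\exp(tJ_0Q)$, $0\le t\le1$, with $Q$ small, symmetric and invertible. Its Conley–Zehnder index is half the signature of $Q$, up to the sign convention [SZ, §3]. Hence
$$
\operatorname{CZ}_\tau(\gamma_i^j)\le n-1 .
$$
The frame $\tau$, completed by the Liouville and Reeb fields, is constant along $\gamma_i$ in the coordinates $(q,p)$. It is thus homotopic to the global coordinate frame of $T^*T^n$, and $c_1^\tau(S_j)=0$ for large $j$.

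**Step 3: counting boundary circles.** Fix a large $j$, and let $c\ge1$ be the number of components of $S_j$. Then $\chi(S_j)=2c-m$. No component is closed and no $v_i$ is zero, so each component has at least two boundary circles. Thus $m\ge2c$, and (1) gives
$$
\begin{aligned}
(2n-2)k&\le(n-3)(2c-m)+(n-1)m\\
&=(2n-2)(m-c)-(2n-4)(m-2c)\\
&\le(2n-2)(m-1).
\end{aligned}
$$
So $m\ge k+1$, as required. ∎

## 5. Two consequences

**The gap between the bounds.** Let $\Omega\subset\mathbb R^2$ be weakly convex. Let $w_1\le w_2$ be the successive minima on $\mathbb Z^2$ of the norm $h_\Omega(v)+h_\Omega(-v)$, attained at independent primitive vectors $b_1,b_2$.

**Corollary.** *If $P$ is lax of codimension $2k$, then*
$$
\mathfrak l_k(\Omega)\le\mathfrak r_P(X_\Omega)\le\mathfrak l_k(\Omega)+w_2-w_1 .
$$

*Proof.* By Theorems A and B, it suffices to show that $\mathfrak s_k\le\mathfrak l_k+w_2-w_1$. Spanning loops are admissible, so consider a non-spanning loop with at least $k+1$ steps. After splitting its steps into primitive ones, it consists of $j$ pairs $\pm v$ with $2j\ge k+1$. Its length is at least $jw_1$. The loop made of $j-1$ pairs $\pm b_1$ and one pair $\pm b_2$ is admissible, has $2j$ steps, and has length $jw_1+w_2-w_1$. ∎

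If $\Omega$ is strongly convex and meets the two axes in segments of equal length, then $w_1=w_2$. So the corollary contains the exact formula $\mathfrak r_P(X_\Omega)=\mathfrak l_k(\Omega)$ of [CW, Corollary 1].

**The McDuff–Siegel upper bound.** The capacities $\tilde{\mathfrak g}_k$ are defined without virtual techniques. By [MS2, Theorem 1.2.2], they scale like area and are subadditive in $k$. They also satisfy (F1) and (F2), with $P$ the one-point constraint of contact order $k$. So §3 proves Theorem B for $\tilde{\mathfrak g}_k$ as well.

For strongly convex $\Omega\subset\mathbb R^2$, [MS2, Theorem 1.2.8] states that
$$
\tilde{\mathfrak g}_k(X_\Omega)=\min\sum_{s=1}^q h_\Omega(i_s,j_s).
$$
The minimum is over lists of nonzero vectors $(i_s,j_s)\in\mathbb Z^2_{\ge0}$ with $\sum_s(i_s+j_s)+q-1=k$. If $q\ge2$, both $\sum i_s$ and $\sum j_s$ are required to be positive.

The inequality "$\le$" is the half proved in [MS2] by ECH and gluing, and it follows from Theorem B(b). Append to such a list $\sum i_s$ copies of $-e_1$ and $\sum j_s$ copies of $-e_2$. This gives a loop with $k+1$ steps and length $\sum_s h_\Omega(i_s,j_s)$. The loop spans the plane unless the list is a single vector $ke_j$. In that case, subadditivity and the admissible loop $(e_j,-e_j)$ give
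$$\tilde{\mathfrak g}_k(X_\Omega)\le k\,\tilde{\mathfrak g}_1(X_\Omega)\le h_\Omega(ke_j).$$
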